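\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\title[A short proof of a nearly linear bound]{A short proof of a nearly linear bound for the Lov\'asz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Lov\'asz asked in 1969 whether all connected vertex-transitive graphs have Hamiltonian paths. Li and Methuku, and independently Buci\'c, Christoph, Pokrovskiy and Steiner, recently showed that such graphs on \(n\) vertices have cycles of length \(n^{1-o(1)}\), and Ma and Zhao obtained a linear bound. Each of these proofs relies on a structure theorem for vertex-transitive graphs.

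We give a short proof of the bound \(n^{1-o(1)}\), in the explicit form \(n\exp(-O(\sqrt{\log n}))\), whose only external ingredient is Menger's theorem. We take a cycle of maximum weight, for suitable vertex weights, and show that the probability that a randomly translated shortest path meets this cycle can grow only slowly with the length of the path.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A graph is \emph{vertex-transitive} if each of its vertices can be sent to any other by an automorphism. A well-known question of Lov\'asz~\cite{Lovasz} from 1969, now called the Lov\'asz conjecture, is whether every finite connected graph of this kind has a path through all of its vertices. Thomassen conjectured that only finitely many such graphs lack a cycle through all of their vertices; see~\cite{Babai}. Both conjectures are open. They are known for large dense graphs, by work of Christofides, Hladk\'y and M\'ath\'e~\cite{CHM}, and Christoph, Hunter and Sudakov~\cite{CHS} found almost spanning cycles when the degree exceeds a suitable power of the logarithm of the order.

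Without an assumption on the degree, progress has been measured by the length of the cycle that can be guaranteed in a connected vertex-transitive graph on \(n\) vertices. The first bound was \(\Omega(\sqrt n)\), due to Babai~\cite{Babai}. The exponent was raised to \(3/5\) by DeVos~\cite{DeVos}, to \(13/21\) by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}, to \(9/14\) by Norin, Steiner, Thomass\'e and Wollan~\cite{NSTW}, and to \(2/3-o(1)\) by Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS}. The following nearly linear bound was then found by two groups independently.

\begin{theorem}[Li and Methuku~\cite{LM}; Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPSdraft}]\label{thm:main}
Let \(\eps>0\). If \(n\) is large enough in terms of \(\eps\), then each connected vertex-transitive graph of order \(n\) has a cycle with at least \(n^{1-\eps}\) vertices.
\end{theorem}

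Both proofs start from the structure theorem of Tessera and Tointon~\cite{TT}, which rests on the Breuillard--Green--Tao theorem on approximate groups~\cite{BGT}. Li and Methuku combine it with the Lov\'asz local lemma and a study of Cayley graphs of nilpotent groups. As reported in~\cite{LM}, Buci\'c et al.\ combine it with the cycle-and-matching theorem of~\cite{BCPS} and with arguments for lifting paths.

Ma and Zhao~\cite{MZ} proved the stronger bound \(\Omega(n)\) by another route. When balls grow quickly, they merge disjoint cycles by a method of Segal and Verstra\"ete~\cite{SV}, using Mader's path-packing theorem and matroid theorems of Schrijver and Rado. When balls grow slowly, they apply the structure theorem of DeVos and Mohar~\cite{DM} and lift a cycle from a Cayley graph of a cyclic or dihedral group.

In this paper, we prove Theorem~\ref{thm:main} by a single elementary argument that treats all degrees and growth rates alike. It needs no structure theorem and no quotient graph, and the only result it quotes is Menger's theorem for two paths. It does not recover the linear bound of Ma and Zhao, but it gives the following explicit form of Theorem~\ref{thm:main}.

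\begin{theorem}\label{thm:explicit}
Let \(m\) be a positive integer. Each connected vertex-transitive graph of order \(n\ge3\) has a cycle of length at least
\[
 \frac{n^{1-2/m}}{52\cdot8^m}.
\]
In particular, it has a cycle of length at least \(n\,e^{-5\sqrt{\log n}}/416\).
\end{theorem}

Several ingredients of the proof are familiar. Averaging over automorphisms underlies the bounds of Babai~\cite{Babai} and DeVos~\cite{DeVos}. Averaging over translates of shortest paths is the idea behind the isoperimetric inequalities of Babai and Szegedy~\cite{BS} and of Coulhon and Saloff-Coste~\cite{CSC}, and random shortest paths are also used in~\cite[Section~4]{LM}. Replacing an arc of an extremal cycle by a longer detour is classical, and the separating cycles of Lemma~\ref{lem:separator} go back to Kao~\cite{Kao}. Selecting radii according to the growth of balls is a standard device in geometric group theory; see Gromov~\cite{Gromov}. To our knowledge, the new points are the choice of the cycle in Lemma~\ref{lem:cycle} and the inequality in Lemma~\ref{lem:scales}.

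\subsection{Structure of the paper}
We sketch the argument in Section~\ref{sec:overview} and fix notation in Section~\ref{sec:prelim}. The cycle is chosen in Section~\ref{sec:cycle}, and the main inequality is proved in Section~\ref{sec:scales}. In Section~\ref{sec:assembly} we iterate this inequality to obtain both theorems.

\section{Proof overview}\label{sec:overview}
Let \(\ell\) be the length of a longest cycle. For a cycle \(C\), let \(f(r)\) be the largest probability that a shortest path with at most \(r\) vertices meets \(C\) after being moved by a random automorphism. Then \(f(1)\le\ell/n\). We choose \(C\) so that \(f(n)\ge1/4\), and show that \(f\) grows slowly. This forces \(\ell/n\) to be large.

\subsection{The cycle}
A cycle that leaves no component with more than \(n/2\) vertices has \(f(n)\ge1/2\). A longest cycle has a different useful property: a short arc cannot be replaced by a long detour. We obtain both properties, up to constants, by putting extra weight on a cycle of the first kind and letting \(C\) be a cycle of maximum weight.

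\subsection{The growth of the hitting probability}
Let \(r\le R\), and let \(b(r)\) denote the size of a ball of radius \(r\). Cut \(C\) into \(O(\ell/r)\) arcs with at most \(r\) vertices each. Suppose that a connected set \(U\) avoids \(C\) and is at distance more than \(r\) from an arc \(I\). Two disjoint paths from \(U\) to \(I\), otherwise avoiding \(C\), would form a long detour. Hence a single vertex blocks all such paths. Within distance \(R\) of \(I\) there is room for only \(2b(R)/b(r)\) disjoint sets \(U\) of size at least \(b(r)/2\), so few blocking vertices are needed in total.

Now take a random translate of a shortest path with \(R\) vertices. Except with probability \(O(f(r))\), its first vertex lies in a connected set of this size that avoids \(C\), and the path does not meet \(C\) near either end. It can then reach \(C\) only through a blocking vertex. This gives
\[
 f(R)=O\Bigl(f(r)+\frac{R\,b(R)}{r\,b(r)}\cdot\frac{\ell}{n}\Bigr).
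\]
As \(r\) goes from \(1\) to \(n\), the quantity \(r\,b(r)\) goes from \(1\) to \(n^2\). We cover this range in \(m\) steps of ratio \(n^{2/m}\). The factor \(n^{2/m}\) appears only in the additive term, so it is lost just once, while each step costs a constant factor.

\section{Notation and preliminaries}\label{sec:prelim}
From now on, \(X\) is a finite simple connected vertex-transitive graph on \(n\ge3\) vertices, and \(\ell\) is the maximum length of a cycle in \(X\). Logarithms are natural.

\subsection{Graph notation}
We identify paths, cycles and components with their vertex sets when convenient; thus \(|P|\) is the number of vertices of a path \(P\). A \emph{geodesic} is a shortest path between its endpoints. Subpaths of geodesics, and their images under automorphisms, are geodesics. An \emph{arc} of a cycle \(C\) is a nonempty set of consecutive vertices of \(C\). A \emph{\(C\)-ear} is a path with two distinct endpoints on \(C\) and no internal vertex on \(C\).

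For a positive integer \(r\), put \(B(x,r)=\{y:\dist(x,y)<r\}\), noting the strict inequality. By vertex-transitivity, \(b(r)=|B(x,r)|\) does not depend on \(x\). We have \(1=b(1)\le b(r)\le n\).

\subsection{Random automorphisms}
All probabilities refer to a uniformly random automorphism \(g\) of \(X\). For each fixed vertex \(v\), the image \(gv\) is uniformly distributed on \(V(X)\). Hence, for every path \(P\) and every \(S\subseteq V(X)\),
\begin{equation}\label{eq:union}
 \Pr(gP\cap S\ne\varnothing)\le\frac{|P||S|}{n}.
\end{equation}

\subsection{Connectivity}
For disjoint vertex sets \(U\) and \(I\), a \emph{\(U\)--\(I\) path} is a path that meets \(U\) exactly in its first vertex and \(I\) exactly in its last vertex.

\begin{theorem}[Menger~\cite{Menger}]\label{thm:Menger}
Let \(U\) and \(I\) be disjoint nonempty vertex sets in a graph. Either there are two vertex-disjoint \(U\)--\(I\) paths, or some vertex lies on every path that starts in \(U\) and ends in \(I\).
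\end{theorem}

The graph \(X\) has a vertex that is not a cut vertex, namely a leaf of any spanning tree. By symmetry it has no cut vertex at all, so it is \(2\)-connected. By a standard consequence of Menger's theorem, any two of its vertices lie on a common cycle. In particular,
\begin{equation}\label{eq:diam}
 \diam(X)\le\ell.
\end{equation}

\section{Choosing the cycle}\label{sec:cycle}
In this section we find a cycle that is often met by a random geodesic and whose short arcs admit no long detours.

\begin{lemma}[The cycle]\label{lem:cycle}
There is a cycle \(C\) in \(X\) with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some geodesic \(P\) satisfies \(\Pr(gP\cap C\ne\varnothing)\ge1/4\);
\item for every integer \(r\) with \(1\le r\le\ell\), the vertices of \(C\) can be partitioned into at most \(6\ell/r\) arcs, each with at most \(r\) vertices, so that every \(C\)-ear with both endpoints in the same arc has fewer than \(r\) internal vertices.
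\end{enumerate}
\end{lemma}

\subsection{A separating cycle}
Call a set \(A\subseteq V(X)\) \emph{balanced} if every component of \(X-A\) has at most \(n/2\) vertices. Any superset of a balanced set is balanced. The next lemma is a form of an observation of Kao~\cite{Kao}, and we include its proof.

\begin{lemma}\label{lem:separator}
The graph \(X\) has a balanced cycle.
\end{lemma}
\begin{proof}
Take a longest path \(v_1\cdots v_k\) such that \(v_k\) lies in a component \(U\) of \(X-\{v_1,\ldots,v_{k-1}\}\) with \(|U|>n/2\); a single vertex is a path with this property. This path is balanced. Otherwise, its removal would leave a component with more than \(n/2\) vertices. That component would meet \(U\), and so be a component of \(U-v_k\). It would therefore contain a neighbour of \(v_k\), and we could extend the path.

Now let \(P\) be a balanced path with as few vertices as possible, and let \(u,v\) be its endpoints. Then \(u\ne v\), because \(X-u\) is connected and \(n-1>n/2\). By minimality, \(X-(P\setminus\{u\})\) has a component with more than \(n/2\) vertices, and this component contains \(u\) because \(P\) is balanced. The same holds for \(v\). These two components have a common vertex \(y\), and \(y\notin P\) since they meet \(P\) in \(\{u\}\) and \(\{v\}\), respectively. Thus both \(u\) and \(v\) have a neighbour in the component of \(X-P\) containing \(y\). We can close \(P\) through this component to obtain a balanced cycle.
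\end{proof}

\subsection{A cycle of maximum weight}
\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let \(C_0\) be a balanced cycle. Fix a vertex \(o\) and, for each \(y\in V(X)\), a geodesic \(P_y\) from \(o\) to \(y\). For any automorphism \(g\), the \(n\) paths \(gP_y\) all start at \(go\) and end at distinct vertices. Those that avoid \(C_0\) lie in one component of \(X-C_0\), so there are at most \(n/2\) of them. By averaging, one of the geodesics \(P=P_y\) satisfies \(\Pr(gP\cap C_0\ne\varnothing)\ge1/2\).

For \(A\subseteq V(X)\), let \(\mu(A)\) be the probability that \(gP\) meets \(C_0\) and that its first vertex on \(C_0\) belongs to \(A\). Define the \emph{weight} of \(A\) by
\[
 w(A)=|A|+4\ell\,\mu(A).
\]
This function is additive on disjoint sets, and every vertex has weight at least one. Let \(C\) be a cycle of maximum weight. Since \(\mu(C_0)\ge1/2\),
\[
 2\ell\le w(C_0)\le w(C)\le\ell+4\ell\,\mu(C)\le5\ell.
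\]
Hence \(\Pr(gP\cap C\ne\varnothing)\ge\mu(C)\ge1/4\), which is~(i).

For~(ii), list the vertices of \(C\) in cyclic order as \(v_1,\ldots,v_k\), and put \(W_i=w(\{v_1,\ldots,v_i\})\). Group the vertices \(v_i\) according to the value of \(\lceil W_i/r\rceil\). This partitions \(C\) into at most \(\lceil5\ell/r\rceil\le6\ell/r\) arcs. If \(v_i\) and \(v_j\) lie in the same arc and \(i<j\), then
\[
 j-i\le w(\{v_{i+1},\ldots,v_j\})=W_j-W_i<r.
\]
So each arc has at most \(r\) vertices. Moreover, if a \(C\)-ear from \(v_i\) to \(v_j\) had at least \(r\) internal vertices, then substituting it for the path \(v_iv_{i+1}\cdots v_j\) would give a cycle heavier than \(C\).
\end{proof}

\section{Passing between scales}\label{sec:scales}
Fix a cycle \(C\) as in Lemma~\ref{lem:cycle}. For each positive integer \(r\), define
\[
 f(r)=\max\bigl\{\Pr(gP\cap C\ne\varnothing):P\text{ is a geodesic with }|P|\le r\bigr\}.
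\]
By~\eqref{eq:union} and Lemma~\ref{lem:cycle}(i),
\begin{equation}\label{eq:basic}
 f(1)\le\frac{\ell}{n},\qquad
 f(r+1)\le f(r)+\frac{\ell}{n},\qquad
 f(r)\ge\frac14\quad\text{for }r\ge n.
\end{equation}
The heart of the proof is the following comparison between two values of \(f\).

\begin{lemma}[Comparing two scales]\label{lem:scales}
For all integers \(1\le r\le R\),
\[
 f(R)\le7f(r)+12\,\frac{R\,b(R)}{r\,b(r)}\cdot\frac{\ell}{n}.
\]
\end{lemma}
\begin{proof}
If \(r>\ell\), then every geodesic has at most \(r\) vertices by~\eqref{eq:diam}, so \(f(R)=f(r)\). Assume that \(r\le\ell\), and partition \(C\) into arcs as in Lemma~\ref{lem:cycle}(ii).

\smallskip
\emph{Trapped vertices.}
For \(x\notin C\), let \(Q(x)\) be the component containing \(x\) in the subgraph induced by \(B(x,r)\setminus C\). For \(x\in C\), put \(Q(x)=\varnothing\). Call \(x\) \emph{trapped} if \(|Q(x)|<b(r)/2\). We claim that every vertex \(o\) satisfies
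\begin{equation}\label{eq:trapped}
 \Pr(go\text{ is trapped})\le2f(r).
\end{equation}
For each \(y\in B(o,r)\), fix a geodesic \(P_y\) from \(o\) to \(y\). It has at most \(r\) vertices and lies in \(B(o,r)\). If \(gP_y\) avoids \(C\), then \(gy\in Q(go)\). Thus, when \(go\) is trapped, more than \(b(r)/2\) of the paths \(gP_y\) meet \(C\). The expected number of these paths that meet \(C\) is at most \(b(r)f(r)\), so Markov's inequality gives~\eqref{eq:trapped}.

\smallskip
\emph{Blocking vertices.}
For each arc \(I\) of the partition, let
\[
 A_I=\{u\in V(X)\setminus C:\ r<\dist(u,y)<R\text{ for all }y\in I\}.
\]
Call a component of the subgraph induced by \(A_I\) \emph{large} if it has at least \(b(r)/2\) vertices. Since \(|A_I|\le b(R)\), there are at most \(2b(R)/b(r)\) large components.

Let \(U\) be one of them. The graph \(X-(C\setminus I)\) does not contain two vertex-disjoint \(U\)--\(I\) paths. Indeed, joining their first vertices by a path in \(U\) would give a \(C\)-ear with both endpoints in \(I\). This ear would contain a vertex at distance more than \(r\) from \(I\), and hence at least \(r\) internal vertices, contrary to Lemma~\ref{lem:cycle}(ii). By Theorem~\ref{thm:Menger}, some vertex \(z(I,U)\) lies on every path from \(U\) to \(I\) in \(X-(C\setminus I)\). Let \(S\) be the set of the vertices \(z(I,U)\), over all \(I\) and \(U\). Then
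\begin{equation}\label{eq:blocking}
 |S|\le\frac{6\ell}{r}\cdot\frac{2b(R)}{b(r)}.
\end{equation}

\smallskip
\emph{Following a random geodesic.}
Let \(P=p_0p_1\cdots p_t\) be a geodesic with at most \(R\) vertices, so that \(t<R\). Consider the following events:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(gp_i\in C\) for some \(i\) with \(i<3r\) or \(i\ge R-2r\);
\item \(gp_0\) is trapped;
\item \(gP\) meets \(S\).
\end{enumerate}
The vertices \(p_i\) in~(a) are covered by at most five subpaths of \(P\) with at most \(r\) vertices each, so~(a) has probability at most \(5f(r)\). Event~(b) has probability at most \(2f(r)\) by~\eqref{eq:trapped}, and~(c) has probability at most \(R|S|/n\) by~\eqref{eq:union}. In view of~\eqref{eq:blocking}, it suffices to show that one of these events occurs whenever \(gP\) meets \(C\).

Suppose that \(gP\) meets \(C\) and that neither~(a) nor~(b) occurs. Put \(x=gp_0\), let \(i\) be least with \(gp_i\in C\), and let \(I\) be the arc containing \(gp_i\). Then \(\dist(x,gp_i)=i\) and \(3r\le i<R-2r\). For all \(u\in Q(x)\) and \(y\in I\), we have \(\dist(u,x)<r\) and \(\dist(y,gp_i)<r\), so
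\[
 r\le i-2r<\dist(u,y)<i+2r<R.
\]
Hence \(Q(x)\subseteq A_I\). As \(x\) is not trapped, the connected set \(Q(x)\) lies in a large component \(U\) of \(A_I\). The path \(gp_0,\ldots,gp_i\) runs from \(U\) to \(I\) in \(X-(C\setminus I)\), so it contains \(z(I,U)\). Thus~(c) occurs.
\end{proof}

\section{Proof of the main theorem}\label{sec:assembly}
It remains to apply Lemma~\ref{lem:scales} along a suitable sequence of radii.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put \(K=n^{2/m}\). For \(0\le j\le m\), let \(r_j\) be the least positive integer with \(r_j\,b(r_j)\ge K^j\). Then \(1=r_0\le r_1\le\cdots\le r_m\), and \(r_m\ge n\) because \(b(r_m)\le n\). We claim that
\begin{equation}\label{eq:step}
 f(r_{j+1})\le7f(r_j)+\frac{13K\ell}{n}\qquad(0\le j<m).
\end{equation}
This is clear if \(r_{j+1}=r_j\). Otherwise, let \(R=r_{j+1}-1\ge r_j\). The minimality of \(r_{j+1}\) gives
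\[
 R\,b(R)<K^{j+1}\le K\,r_j\,b(r_j).
\]
Lemma~\ref{lem:scales} therefore yields \(f(R)\le7f(r_j)+12K\ell/n\), and~\eqref{eq:step} follows since \(f(R+1)\le f(R)+\ell/n\).

Starting from \(f(r_0)\le\ell/n\), induction using~\eqref{eq:step} gives \(f(r_j)\le8^j\cdot13K\ell/n\). By~\eqref{eq:basic},
\[
 \frac14\le f(r_m)\le8^m\cdot\frac{13\,n^{2/m}\,\ell}{n},
\]
that is, \(\ell\ge n^{1-2/m}/(52\cdot8^m)\).

For the last assertion, take \(m=\lceil\sqrt{\log n}\,\rceil\). Then \(n^{2/m}\le e^{2\sqrt{\log n}}\) and \(8^m\le8e^{3\sqrt{\log n}}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:explicit} with \(m=\lceil4/\eps\rceil\) gives a cycle of length at least \(n^{1-\eps/2}/(52\cdot8^m)\). This is at least \(n^{1-\eps}\) once \(n\ge(52\cdot8^m)^{2/\eps}\).
\end{proof}

\section*{Statement of AI use}
The proof was found, and this paper was written, by an AI system.

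\begin{thebibliography}{99}
\bibitem{Babai} L.~Babai, Long cycles in vertex-transitive graphs, \emph{J. Graph Theory} \textbf{3} (1979), 301--304.

\bibitem{BS} L.~Babai and M.~Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} \textbf{1} (1992), 1--11.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, The structure of approximate groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{116} (2012), 115--221.

\bibitem{BCPS} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner, Towards the Lov\'asz conjecture via sublinear expanders, arXiv:2606.09742, 2026.

\bibitem{BCPSdraft} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner, Lov\'asz conjecture holds asymptotically, working draft, 2026.

\bibitem{CHM} D.~Christofides, J.~Hladk\'y and A.~M\'ath\'e, Hamilton cycles in dense vertex-transitive graphs, \emph{J. Combin. Theory Ser. B} \textbf{109} (2014), 34--72.

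\bibitem{CHS} M.~Christoph, Z.~Hunter and B.~Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165, 2026.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} \textbf{9} (1993), 293--314.

\bibitem{DeVos} M.~DeVos, Longer cycles in vertex transitive graphs, arXiv:2302.04255, 2023.

\bibitem{DM} M.~DeVos and B.~Mohar, Small separations in vertex-transitive graphs, \emph{Electron. Notes Discrete Math.} \textbf{24} (2006), 165--172.

\bibitem{GLSTY} C.~Groenland, S.~Longbrake, R.~Steiner, J.~Turcotte and L.~Yepremyan, Longest cycles in vertex-transitive and highly connected graphs, \emph{Bull. Lond. Math. Soc.} \textbf{57} (2025), 2975--2990.

\bibitem{Gromov} M.~Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{53} (1981), 53--78.

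\bibitem{Kao} M.-Y.~Kao, All graphs have cycle separators and planar directed depth-first search is in DNC, in \emph{VLSI Algorithms and Architectures}, Lecture Notes in Comput. Sci. \textbf{319}, Springer, 1988, 53--63.

\bibitem{LM} B.~Li and A.~Methuku, A nearly linear bound for the Lov\'asz conjecture, arXiv:2609.38135, 2026.

\bibitem{Lovasz} L.~Lov\'asz, Problem 11, in \emph{Combinatorial Structures and Their Applications} (Calgary, 1969), Gordon and Breach, New York, 1970, 497.

\bibitem{MZ} J.~Ma and Z.~Zhao, Linear circumference in vertex-transitive graphs, arXiv:2610.02053, 2026.

\bibitem{Menger} K.~Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} \textbf{10} (1927), 96--115.

\bibitem{NSTW} S.~Norin, R.~Steiner, S.~Thomass\'e and P.~Wollan, Small hitting sets for longest paths and cycles, \emph{Proc. Amer. Math. Soc.} \textbf{154} (2026), 2319--2335.

\bibitem{SV} L.~Segal and J.~Verstra\"ete, Polynomial length cycles in tough graphs, arXiv:2609.16398, 2026.

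\bibitem{TT} R.~Tessera and M.~Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, \emph{Combinatorica} \textbf{41} (2021), 263--298.
\end{thebibliography}
\end{document}
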